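\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\Pr{{\mathop{\mathbb P{}}\nolimits}}
\newcommand\RR{{\mathbb R}}
\newcommand\Gs{G^{\star}}
\newcommand\es{e^{\star}}
\newcommand\pH{p_{\mathrm H}}
\newcommand\conn{\leftrightarrow}

\begin{document}
\title{A short proof of non-coexistence on dual lattices with $k$-fold symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Riordan proved that, on a plane lattice with $k$-fold symmetry,
$k\ge 2$, bond percolation and its dual cannot both have infinite open clusters.
We give a shorter proof from the same standard tools. An open path from a
vertex to its rotated image turns about the origin through a non-zero angle.
By Harris's Lemma, $k$ such paths turning the same way occur together with
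probability bounded away from zero, and they form a circuit that blocks the dual.
A variant of the argument, almost as short, needs no rotational symmetry at all.
\end{abstract}

\section{Introduction and results}

Consider {\em independent bond percolation} with parameter $0<p<1$ on an infinite,
connected, locally finite graph $G$: independently of the others, every edge is
{\em open} with probability $p$ and {\em closed} otherwise. The components of the
spanning subgraph formed by the open edges are the {\em open clusters}.
Let $\theta_G(p)$ be the probability that the open cluster of a given vertex is infinite.
Whether this is zero does not depend on the vertex, and the {\em critical probability} is
$\pH(G)=\inf\{p:\theta_G(p)>0\}$.

We use the definitions of Bollob\'as and Riordan~\cite{BR}. A {\em plane lattice} is an
infinite, connected, locally finite multigraph, drawn in $\RR^2$ with non-crossing
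piecewise linear edges, whose vertex set has no accumulation point, and which is
invariant under translation by two linearly independent vectors $w_1$ and $w_2$.
Such a graph has only finitely many vertices and edges up to translation, so a bounded
set meets only finitely many edges. It has {\em $k$-fold symmetry} if it is also
invariant under the rotation $\rho$ through $2\pi/k$ about the origin.
The planar dual $\Gs$ of a plane lattice $G$ is drawn as a plane lattice in the
usual way, with the edge $\es$ dual to $e$ meeting $G$ only where it crosses $e$.

Harris~\cite{Harris} showed that there is no percolation on the square lattice at $p=1/2$.
The best known proof of this is due to Zhang (see~\cite{Grimmett}). It deduces that $G$ and
$\Gs$ cannot percolate simultaneously from the uniqueness of the infinite cluster,
by finding primal and dual infinite paths that alternate around a large disc. Zhang
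used $4$-fold symmetry. Bollob\'as and Riordan~\cite{BR} extended his argument
by cutting the boundary of the disc into $2k$ arcs, and moving the cuts until the
probabilities attached to the arcs nearly balance. In this way they obtained the following
result, of which we shall give a simpler proof.

\begin{theorem}\label{th1}
If $G$ is a plane lattice with $k$-fold symmetry, where $k\ge 2$, and $0<p<1$, then at least one of
$\theta_G(p)$ and $\theta_{\Gs}(1-p)$ is zero.
\end{theorem}

The proof is in Section~\ref{sec2}. It involves no arcs and no balancing, and it uses
uniqueness only in $G$. The only topology needed is that a closed curve with non-zero
winding number about a point separates that point from infinity.
In Section~\ref{sec3} we remove the symmetry assumption.

The conclusion of Theorem~\ref{th1} is known for every plane lattice. This was proved by
Sheffield~\cite[Theorem 9.3.1]{Sheffield}, and again by Carstens~\cite{Carstens} and by
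Duminil-Copin, Raoufi and Tassion~\cite[Theorem 1.5]{DRT}, all of whom treat dependent
models. Recently, Glazman, Harel and Zelesko~\cite{GHZ} have used the splitting of a
boundary into arcs to study arbitrary planar graphs.

The arguments closest to ours are those of Gandolfi, Keane and Russo~\cite{GKR}
and of Carstens~\cite{Carstens}, and the overall plan is theirs: join two distant
vertices by an open path avoiding a given box, classify such paths by the way they wind,
and use positive correlation to surround the box with probability bounded below.
In both papers one needs a clockwise path {\em and} an anticlockwise one. In~\cite{GKR}
these come from a reflection. In~\cite{Carstens} they come from sliding the two endpoints
past the box, with a separate argument for the extreme positions.
Our observation is that, given a rotation, {\em one} direction is enough, and it does not
matter which.

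\section{The proof}\label{sec2}

Declare $\es$ to be open exactly when $e$ is closed. This gives independent bond
percolation on $\Gs$ with parameter $1-p$, in which no open edge of $\Gs$ meets an open edge of $G$.
Besides Kolmogorov's $0$/$1$-law, we use two standard results, both also used in~\cite{BR}.
An event is {\em increasing} if it is preserved by opening edges.
\begin{itemize}
\item {\em Harris's Lemma}~\cite{Harris}. If $A_1,\ldots,A_n$ are increasing events,
then $\Pr(\bigcap_i A_i)\ge\prod_i\Pr(A_i)$.
\item {\em Uniqueness} (Aizenman, Kesten and Newman~\cite{AKN}; see also Burton and Keane~\cite{BK}).
In independent bond percolation on a plane lattice there is almost surely at most one infinite open cluster.
\end{itemize}

Suppose that $\theta_G(p)>0$. As $G$ is connected and has finitely many vertices up to
translation, there is a $\theta>0$ such that every vertex lies in an infinite open cluster
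with probability at least $\theta$.

Let $D_r$ be the closed disc with centre $0$ and radius $r$, and let $H=H_r$ be
obtained from $G$ by deleting the finite set $S$ of edges that meet $D_r$.
We write $x\conn y$ if there is an open path from $x$ to $y$ {\em in $H$},
and $x\conn\infty$ if the open cluster of $x$ {\em in $H$} is infinite.
We first check that distant vertices hardly notice the deletion
(compare~\cite[Lemma 2]{Carstens}).

\begin{lemma}\label{far}
For every $r>0$ there is an $R>r$ such that $\Pr(x\conn y)\ge\theta^2/4$ for all
vertices $x,y\notin D_R$.
\end{lemma}

\begin{proof}
Let $F$ be the union of the finite open clusters of $H$ that contain an end of an edge of $S$.
Since $F$ is always finite, we may choose $R>r$ with $\Pr(F\not\subset D_R)\le\theta/2$.
A vertex whose open cluster is infinite in $G$ but finite in $H$ belongs to $F$.
Hence $\Pr(x\conn\infty)\ge\theta/2$ for every vertex $x\notin D_R$.

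The event that all edges of $S$ are closed has positive probability and is independent of
the states of the edges of $H$. When it holds, $G$ and $H$ have the same open clusters.
So $H$, like $G$, almost surely has at most one infinite open cluster. By Harris's Lemma,
for $x,y\notin D_R$ we have
\[
 \Pr(x\conn y)\ge\Pr(x\conn\infty,\ y\conn\infty)\ge\theta^2/4. \qedhere
\]
\end{proof}

For a walk $W$ avoiding the origin, let $\alpha(W)\in\RR$ be the total change in the polar angle
along $W$. This is additive under concatenation and unchanged by rotation about the origin.
A {\em circuit} is a walk that ends where it starts; it may repeat vertices and edges.
Its winding number about the origin is $\alpha(W)/2\pi$.

\begin{proof}[Proof of Theorem~\ref{th1}]
Suppose that $\theta_G(p)>0$. Fix $r>0$, take $R$ as in Lemma~\ref{far}, and pick
a vertex $x\notin D_R$. Every path $P$ in $H$ from $x$ to $\rho x$ has
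$\alpha(P)\equiv 2\pi/k\pmod{2\pi}$, so $\alpha(P)\ne0$.
Since $\Pr(x\conn\rho x)\ge\theta^2/4$, there is a sign $s\in\{+1,-1\}$ such that the event
\[
 A_i=\{\,\text{$H$ contains an open path $P$ from $\rho^ix$ to $\rho^{i+1}x$ with $s\,\alpha(P)>0$}\,\}
\]
has probability at least $\theta^2/8$ for $i=0$. As $\rho$ preserves $H$ and $\alpha$, the
same bound holds for every $i$. These events are increasing, so Harris's Lemma gives
\[
 \Pr(A_0\cap\cdots\cap A_{k-1})\ge(\theta^2/8)^k.
\]
When they all hold, the $k$ paths join up to form an open circuit $W$ in $H$ with $s\,\alpha(W)>0$.

Such a circuit avoids $D_r$ and has non-zero winding number about the origin, so $D_r$ lies in
a bounded component of $\RR^2\setminus W$. An infinite open cluster of $\Gs$ is unbounded and
disjoint from $W$, so it cannot meet $D_r$. Thus the probability that $D_r$ meets an infinite
open cluster of $\Gs$ is at most $1-(\theta^2/8)^k$, whatever the value of $r$.
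Letting $r\to\infty$, we see that the probability that $\Gs$ has an infinite open cluster is less
than $1$. By Kolmogorov's $0$/$1$-law it is $0$, so $\theta_{\Gs}(1-p)=0$.
\end{proof}

\section{Consequences and extensions}\label{sec3}

The rotation played no part in Lemma~\ref{far} or in the last paragraph of the proof above.
We now build the circuit without it, and so recover Sheffield's theorem for independent
percolation. In particular, this covers the lattices with only mirror symmetry that are discussed
at the end of~\cite{BR}. The idea of moving an endpoint until the likely winding changes is
Carstens's~\cite{Carstens}. We move it around a circuit instead of along a line, which makes
the two extreme positions trivial.

\begin{theorem}\label{th3}
If $G$ is any plane lattice and $0<p<1$, then at least one of $\theta_G(p)$ and $\theta_{\Gs}(1-p)$ is zero.
\end{theorem}

\begin{proof}
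Suppose that $\theta_G(p)>0$, fix $r>0$, take $R$ as in Lemma~\ref{far}, and set $c=\theta^2/8$.
Choose a circuit $C=x_0e_1x_1\cdots e_nx_n$ in $G$, with $x_n=x_0$, that avoids $D_R$ and
has $\alpha(C)=2\pi$. To find one, fix paths from a vertex $v$ to $v+w_1$ and to $v+w_2$, and
use their translates to follow the boundary of the parallelogram with corners
$v\pm Nw_1\pm Nw_2$ anticlockwise, for $N$ large.

Let $\beta_i$ be the change in the polar angle along the first $i$ edges of $C$, so
$\beta_0=0$ and $\beta_n=2\pi$. Let $A_i$ be the event that some open path $P$ in $H$ from $x_0$ to
$x_i$ has $\alpha(P)\ge\beta_i$, and $B_i$ the event that some such path has $\alpha(P)<\beta_i$.
By Lemma~\ref{far}, for every $i$ one of these two events has probability at least $c$.
The path of length zero shows that $\Pr(A_0)=\Pr(B_n)=1$. Hence, if $i\ge1$ is minimal with
$\Pr(B_i)\ge c$, then $\Pr(A_{i-1})\ge c$.

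By Harris's Lemma, with probability at least $pc^2$ the edge $e_i$ is open and both $A_{i-1}$ and
$B_i$ hold, witnessed by paths $P$ and $Q$, say. Following $P$, then $e_i$, and then $Q$ backwards gives
an open circuit $W$ in $H$ with
\[
 \alpha(W)=\bigl(\alpha(P)-\beta_{i-1}\bigr)+\bigl(\beta_i-\alpha(Q)\bigr)>0.
\]
Since $pc^2$ does not depend on $r$, the last paragraph of the proof of Theorem~\ref{th1} applies.
\end{proof}

Theorem~\ref{th3} gives $\pH(G)+\pH(\Gs)\ge1$. The reverse inequality holds for every plane lattice
as a standard consequence of Menshikov's theorem~\cite{Menshikov} that connection probabilities
decay exponentially below $\pH$; see~\cite[Section 3]{BR}.
We thus obtain the familiar relation between the two critical probabilities.

\begin{corollary}
Every plane lattice $G$ satisfies $\pH(G)+\pH(\Gs)=1$. \hfill$\square$
\end{corollary}

Independence is not essential in either proof. Consider a law for the edge states that is
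invariant under translation by $w_1$ and $w_2$ (and under $\rho$, for Theorem~\ref{th1}).
The arguments apply provided that increasing events are positively correlated, tail events are
trivial, the infinite open cluster is almost surely unique when it exists, and each edge has positive
conditional probability of taking either state, given all the others. The last property
replaces independence in Lemma~\ref{far}, and the factor $p$ in the proof of Theorem~\ref{th3}
becomes the smallest probability that an edge is open.

One question remains. The deepest ingredient here, as in~\cite{BR}, is the uniqueness theorem.
Gandolfi, Keane and Russo~\cite{GKR} do without it when there are reflections in both coordinate axes.
Is there an equally short proof of Theorem~\ref{th1} that uses only Harris's Lemma and the $0$/$1$-law?

\end{document}
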